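\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{The polynomial Schur theorem for all linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An equation is $2$-Ramsey if every $2$-coloring of $\N$ contains infinitely many monochromatic solutions. Liu, Pach and S\'andor determined when $x+y=p(z)$ is $2$-Ramsey and raised two further questions.
\begin{itemize}
\item What happens if $x+y$ is replaced by another linear form?
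\item How fast can $f$ grow before $x+y=f(z)$ stops being $2$-Ramsey?
\end{itemize}
We answer the first with a local--global principle: for $s\ge2$, the equation $a_1x_1+\dots+a_sx_s=p(z)$ is $2$-Ramsey unless it is avoided by a periodic coloring, whose period can be computed in advance. In particular, Rado's two-color theorem extends to every polynomial $p$ with $p(0)=0$. For the second, we show that the threshold growth rate is half-exponential, namely $f(f(z))=\exp(z^{2+o(1)})$.
\end{abstract}

\maketitle

\section{Introduction}

An equation is \emph{$r$-Ramsey} if every $r$-coloring of $\N$ contains infinitely many monochromatic solutions, and \emph{Ramsey} if this holds for all $r$. Schur~\cite{Schur} proved that $x+y=z$ is Ramsey, and Rado~\cite{Rado} found all Ramsey linear equations. Rado also showed that two colors behave differently: every homogeneous linear equation in at least three variables, with nonzero coefficients of both signs, is $2$-Ramsey. His first result now has nonlinear analogues for equations in many variables, due to Chow-Lindqvist-Prendiville~\cite{CLP} and Chapman-Chow~\cite{CC}. The present paper gives a nonlinear analogue of the second.

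In three variables, Bergelson~\cite{Ber} proved that $x-y=p(z)$ is Ramsey when $p(0)=0$, while Di Nasso-Luperi Baglini~\cite{DL} proved that $x-2y=p(z)$ is not Ramsey for nonlinear $p$. Exact two-color Rado numbers for some difference equations appear in \cite{DSV,KG}. The equation $x+y=z^2$ is not $16$-Ramsey by a result of Csikv\'ari-Gyarmati-S\'ark\"ozy~\cite{CGS}. Green-Lindqvist~\cite{GL} showed that it is $2$-Ramsey but not $3$-Ramsey, and Pach~\cite{P} gave a combinatorial proof of the positive statement. Liu-Pach-S\'andor then treated all polynomials.

\begin{theorem}[Polynomial Schur theorem \cite{LPS}]\label{thm:LPS}
Let $p\in\Z[z]$ be a nonconstant polynomial with positive leading coefficient. Then $x+y=p(z)$ is $2$-Ramsey if and only if $p$ takes an even value.
\end{theorem}

Kim-Liu-Pach~\cite{KLP} obtained asymptotically tight quantitative forms of this theorem. Among other things, they showed that in the $2$-Ramsey case with $\deg p=d\ge2$, every $2$-coloring of $[n,Cn^{d^2}]$ contains a monochromatic solution. Two qualitative questions from \cite{LPS} remained open.
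\begin{itemize}
\item[(1)] Which equations are $2$-Ramsey when $x+y$ is replaced by another linear form?
\item[(2)] The method of \cite{LPS} applies to $x+y=f(z)$ for regular functions growing up to $e^{(\log z)^2}$. Where between this and $2^z$ is the threshold for being $2$-Ramsey?
\end{itemize}

The first question was studied by Baja-Dob\'ak-Kov\'acs-Pach-Pigler~\cite{BDKPP}. For coprime $a,b>0$ they gave six congruence conditions which together imply that $ax+by=p(z)$ is $2$-Ramsey. These cover $ax+y=z^d$, and the case $p(0)=0\neq p'(0)$, but they cover $ax+by=cz^d$ only under restrictions on the coefficients and the exponent. They also found obstructions other than parity. For example, coloring the residues $0,1$ modulo $4$ with one color and $2,3$ with the other avoids $x+4y=(z+1)(z+2)$.

Our main theorem says that periodic colorings are the only obstruction, for any number of variables and any coefficients. We consider the equation
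\begin{equation}\label{eq:main}
a_1x_1+\dots+a_sx_s=p(z),
\end{equation}
where $s\ge2$, the $a_l$ are nonzero integers, and $p\in\Z[z]$ has degree $d\ge1$. After multiplying by $-1$ if necessary, the leading coefficient $c$ of $p$ is positive. We assume that some $a_l$ is positive, since otherwise there are only finitely many solutions in $\N$. Put $a=|a_1\cdots a_s|$.

\begin{theorem}\label{thm:main}
There are a constant $C$ and a power $M$ of $2a$, both computable from the equation \eqref{eq:main}, such that the following are equivalent.
\begin{itemize}
\item[(i)] Every $2$-coloring of $\Z$ with period $M$ contains a monochromatic solution in integers.
\item[(ii)] The equation is $2$-Ramsey.
\item[(iii)] For all large $n$, every $2$-coloring of $[n,n^C]$ contains a monochromatic solution.
\end{itemize}
\end{theorem}

Condition (i) is a finite check, as it only involves \eqref{eq:main} modulo $M\gcd(a_1,\dots,a_s)$. The theorem fails for $s=1$, as $x=2z$ shows, and it fails for three colors, as $x+y=z^2$ shows. In fact, if $d\ge2$ and all $a_l$ are positive, then $\max_l x_l=\Theta(z^d)$ for every solution, so coloring $x$ by $\lfloor\frac32\log_d\log x\rfloor$ modulo $3$ leaves finitely many monochromatic solutions (compare \cite{GL}). For these equations Theorem~\ref{thm:main} therefore settles the Ramsey problem for every number of colors.

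The criterion is often easy to verify.

\begin{corollary}\label{cor:main}
\textup{(a)} If $p(t)\equiv(a_1+\dots+a_s)t$ is soluble modulo every power of $2a$, then \eqref{eq:main} is $2$-Ramsey. In particular, it is $2$-Ramsey whenever $p(0)=0$.

\textup{(b)} The equation $x_1+\dots+x_s=p(z)$ is $2$-Ramsey if and only if $p(0)$ is even or $p(1)\equiv s\pmod 2$.
\end{corollary}

Part (a) with $p(z)=cz$ is Rado's two-color theorem, and with $p(z)=cz^d$ it removes all the restrictions in \cite{BDKPP}. Part (b) with $s=2$ is Theorem~\ref{thm:LPS}.

The exponent $C$ that we obtain in general is enormous. Under a natural local hypothesis we find the optimal one, which is the same as in \cite{KLP}.

\begin{theorem}\label{thm:interval}
Suppose that $d\ge2$, all $a_l$ are positive, and $p(t)\equiv(a_1+\dots+a_s)t$ is soluble modulo every positive integer. Then the largest $n'$ for which $[n,n']$ has a $2$-coloring with no monochromatic solution of \eqref{eq:main} is $\Theta(n^{d^2})$.
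\end{theorem}

We turn to the second question. An increasing, continuously differentiable $F:[1,\infty)\to[1,\infty)$ is a \emph{growth function} if, for large $z$, the ratio $F'(z)/F(z)$ decreases to $0$ and $zF'(z)/F(z)$ increases to infinity. A function $f:\N\to\N$ \emph{follows} $F$ if $F(z)\le f(z)<F(z+1)$ for all large $z$.

\begin{theorem}\label{thm:threshold}
Let $F$ be a growth function and let $\eps>0$.
\begin{itemize}
\item[(a)] Suppose that $F(F(z))\le\exp(z^{2-\eps})$ for all large $z$. If $f$ follows $F$, then $x+y=f(z)$ is $2$-Ramsey if and only if $f$ takes infinitely many even values.
\item[(b)] Suppose that $F(F(z))\ge\exp(z^{2+\eps})$ for all large $z$. Then there is an $f$ following $F$ for which $x+y=f(z)$ is not $2$-Ramsey. The parity of each $f(z)$ can be prescribed arbitrarily.
\end{itemize}
\end{theorem}

Thus the threshold is at neither end of the range in question (2). Part (a) applies to $\exp((\log z)^A)$ for every $A>1$, and part (b) applies to $\exp(z^\alpha)$ for every $0<\alpha<1$. Note that (b) is a statement about the growth rate, and does not decide the problem for the particular function $\lfloor F\rfloor$.

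\section{Preliminaries}

The colors are $+1$ and $-1$. An interval stands for the set of integers in it whenever the context requires this. We call $k$ a \emph{switch} of a coloring $w$ if $w(k)\ne w(k+1)$. Logarithms are natural, $\ord_\ell$ is the $\ell$-adic valuation, and $\Delta_hq(t)=q(t+h)-q(t)$.

Let $q$ be an integer-valued polynomial of degree $d\ge1$. A \emph{difference} of $q$ is a number $q(t)-q(t')$ with $t,t'\in\Z$, and $\gamma(q)$ is the greatest common divisor of all the differences. By Newton's interpolation formula, $d!\,q\in\Z[t]$, and $\gamma(q)$ is already determined by any $d+1$ consecutive values. It divides the constant $\Delta_1^dq$, which is $d!$ times the leading coefficient. We call $q$ \emph{primitive} if $\gamma(q)=1$ and its leading coefficient is positive.

Given two $2$-colorings $u,v$ of $\N$ and a color $\sigma$, we say that an integer $r$ is \emph{$\sigma$-free} if there are no $x,y\in\N$ with $x+y=r$ and $u(x)=v(y)=\sigma$. It is \emph{free} if it is $\sigma$-free for some $\sigma$. The following observation is due to Pach~\cite{P}, and it also underlies \cite{LPS,BDKPP,KLP}.

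\begin{lemma}\label{lem:mono}
Suppose that $m>0$, $r$ is $\sigma$-free and $r+m$ is $(-\sigma)$-free. If $1\le x<r$ and $u(x)=\sigma$, then $u(x+m)=\sigma$. The same holds for $v$.
\end{lemma}
\begin{proof}
The first hypothesis on $r$ gives $v(r-x)=-\sigma$, and the hypothesis on $r+m$ then gives $u(x+m)=\sigma$.
\end{proof}

\subsection{Proof ideas}
Suppose that a coloring of a very long interval has no monochromatic solution of \eqref{eq:main}. We want to turn it into a periodic coloring with the same property.

After restricting to residue classes and fixing all but two of the $x_l$, the equation becomes $x\pm y=q(t)+e$, where the three variables now carry unrelated colorings. If the coloring of $t$ has a switch, then Lemma~\ref{lem:mono} forces the colorings of $x$ and $y$ to be very rigid. We deduce that the only residue classes of $z$ that matter are monochromatic.

If $z$ ranges over a class of color $\sigma$, then the densities of $\sigma$ in the corresponding classes of two variables $x_i,x_j$ add up to at most $1$. This suggests giving each residue class its majority color. There are two difficulties: ties can occur, and the inequality compares classes with different moduli $m/a_i$ and $m/a_j$. We therefore average the densities over a large set of moduli which is almost invariant under division by the coefficients. This introduces a small error. Our key lemma, Lemma~\ref{lem:key}, improves the bound $1$ by a fixed amount for a positive proportion of the moduli, and this gain outweighs the error.

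\subsection{Differences of polynomial values}
The next lemma uses finite differences as in the `easier Waring problem' \cite{Wright}. It is essential for us that the constants depend only on the degree.

\begin{lemma}\label{lem:diff}
For each $d\ge1$ there are computable positive integers $J$ and $C_0$, with $d!\mid C_0$, such that the following hold for every primitive $q$ of degree $d$.
\begin{itemize}
\item[(i)] For each $\eps>0$ there is $\eta>0$ such that, for all large $k$, every integer $h$ with $|h|\le\eta k^d$ is a sum of at most $J$ differences $q(t)-q(t')$ with $t,t'\in[k,(1+\eps)k]$.
\item[(ii)] If $C_0\mid W$, then there is a residue class modulo $W^3$ each of whose elements is congruent to a value of $q$ modulo every power of $W$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Q=d!\,q\in\Z[t]$. Interpolating $q'$ and integrating shows that each of the numbers $q(j+1)-q(j)$, $0\le j<d$, is a rational combination of $Q'(0),\dots,Q'(d-1)$, with coefficients depending only on $d$. These $d$ numbers have no common factor. Hence there is a multiple $C_0$ of $d!$, depending only on $d$, which is an integral combination of $Q'(0),\dots,Q'(d-1)$.

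(i) The identity
\[
hQ'(j)=\sum_{i=1}^d(-1)^{i-1}\frac{d!}{i}\,\Delta_h^iq(j)
\]
shows that every multiple of $Q'(j)$ is a sum of $O_d(1)$ differences. Hence so is every multiple of $C_0$. The differences generate $\Z/C_0\Z$, so every integer is a sum of $O_d(1)$ differences.

Let $D=\Delta_1^dq$. Since $q$ has period $d!D$ modulo $D$, any $h$ is congruent modulo $D$ to a sum $h'$ of $O_d(1)$ differences with arguments in $[k,k+d!D]$. Here $h'=O_q(k^{d-1})$. Let $H=\lfloor\eps k/d\rfloor$. If $\eta$ is small, $k$ is large and $|h|\le\eta k^d$, then $|h-h'|<DH^d$. Expanding in base $H$, we write $|h-h'|$ as a sum of $d$ numbers of the form
\begin{equation}\label{eq:product}
Dh_1\cdots h_d=\Delta_{h_1}\cdots\Delta_{h_d}q(k),\qquad 0\le h_i\le H.
\end{equation}
Each is a sum of $2^{d-1}$ differences with arguments in $[k,k+dH]$.

(ii) For each prime $\ell\mid W$ there is $j_\ell$ with $\ord_\ell Q'(j_\ell)\le\ord_\ell C_0\le\ord_\ell W$. Choose $t$ congruent to $j_\ell$ modulo $\ell^{3\ord_\ell W}$ for all these $\ell$. If $r\equiv q(t)\pmod{W^3}$, then $\ord_\ell(d!\,r-Q(j_\ell))>2\ord_\ell Q'(j_\ell)$. By Hensel's lemma and the Chinese remainder theorem, $Q(x)\equiv d!\,r$ is soluble modulo every power of $W$. As $d!\mid W$, so is $q(x)\equiv r$.
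\end{proof}

\subsection{Other tools}
We need two consequences of Lemma~\ref{lem:mono}. The first deals with two nearby switches. Its proof begins with a one-sided form of the Fine--Wilf periodicity argument \cite{FW}.

\begin{lemma}\label{lem:two}
Let $m,m'>0$ and $2m+m'<r\le r'$. Suppose that $r$ and $r'+m'$ are $\sigma$-free, and that $r+m$ and $r'$ are $(-\sigma)$-free. Then there is a positive integer $g\le m$ such that
\begin{itemize}
\item[(i)] $u$ has period $g$ on $[1,r-1]$;
\item[(ii)] $u(x)=-v(y)$ whenever $x,y\in[1,r-1]$ and $x+y\equiv r\pmod g$;
\item[(iii)] every free integer in $(g,r]$ is congruent to $r$ modulo $g$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $\sigma=+1$. Lemma~\ref{lem:mono} gives $u(x+m')\le u(x)\le u(x+m)$ for $1\le x<r$. Take any $m+m'$ consecutive integers in $[1,r-1]$, add $m$ to the first $m'$ of them, and subtract $m'$ from the others. This is a permutation along which $u$ does not decrease, so $u$ is constant on its cycles. Every pair $x,x+m$ in $[1,r-1]$ lies in such an interval. Hence $u$ has period $m$ on $[1,r-1]$, and likewise so does $v$.

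Let $\chi$ be the $m$-periodic extension of $u|_{[1,r-1]}$ to $\Z$, and let $g$ be its least period. This gives (i). For $x\in[1,m]$ we have
\[
0\le u(x+m)+v(r-x)=u(x)+v(r-x)\le0 .
\]
Therefore $v(y)=-\chi(r-y)$ for all $y\in[1,r-1]$, which gives (ii).

Let $r''\in(g,r]$ be $\tau$-free. For $x\in[1,g]$, the numbers
\[
u(x)+v(r''-x)=\chi(x)-\chi(x+r-r'')
\]
lie in $\{0,-2\tau\}$ and have sum zero. So they all vanish, and $g\mid r-r''$.
\end{proof}

The second deals with an isolated switch. The idea of moving along non-negative integral combinations of polynomial differences comes from Kim-Liu-Pach~\cite{KLP}.

\begin{lemma}\label{lem:isolated}
Let $q$ be primitive of degree $d\ge2$, and let $k$ be large in terms of $q$. Let $e,m$ be integers with $|e|\le k$ and $0<m\le2q'(k)$. Suppose that $q(t)+e$ is $\sigma$-free for all $t\in[k/2,k]$, and that $q(k)+e+m$ is $(-\sigma)$-free. Then one of $u,v$ does not take the value $\sigma$ on $[1,q(k)/4]$.
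\end{lemma}
\begin{proof}
Let $D=\Delta_1^dq$ and $H=\lceil k^{1-1/(2d)}\rceil$. Let $\Sigma$ be the set of non-negative integral combinations of
\[
m_i=m+q(k)-q(k-i)=O(k^{d-1}H),\qquad 0\le i\le dH.
\]
We first show that $\Sigma$ contains every integer that is at least $q(k)/5$.

Each power $2^j\le m$ is a product of $d$ integers of size at most $2m^{1/d}\le H$. By \eqref{eq:product}, based at $k-h_1-\dots-h_d$, we have $D2^j=b_j'-b_j$ for some $b_j,b_j'\in\Sigma$ of size $O(k^{d-1}H)$. Let $b=\sum_jb_j=o(k^d)$. Binary expansion gives $b+Dt\in\Sigma$ for $0\le t<m$, and since $m=m_0\in\Sigma$ this holds for all $t\ge0$. As $q$ is primitive, $m_0,\dots,m_d$ have no common factor. So every class modulo $D$ contains an element of $\Sigma$ of size $O(k^{d-1})$, and the assertion follows.

Let $r=q(k)+e$. By Lemma~\ref{lem:mono}, if $x\le r/2+1$ and $u(x)=\sigma$, then $u(x+m_i)=\sigma$ for each $i$, and similarly for $v$. If both colorings take the value $\sigma$ on $[1,q(k)/4]$, we obtain $u(\lfloor r/2\rfloor)=v(\lceil r/2\rceil)=\sigma$. But $r$ is $\sigma$-free.
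\end{proof}

\section{Constructing a periodic coloring}

In this section we prove Theorem~\ref{thm:main}. If $d=1$ and all $a_l$ are positive, we first rewrite the equation as $cz-a_2x_2-\dots-a_sx_s=a_1x_1-p(0)$ and rename the variables. So until Section~\ref{sec:together} we may assume that $d\ge2$ or some $a_l$ is negative. With $J,C_0$ as in Lemma~\ref{lem:diff}, put
\[
W=C_0(2d)!\,(ca^d)^2,\qquad K=10^4JW^{d+7},\qquad M_0=W^{K(K+1)},\qquad C=(10d)^{13^{2M_0+1}}.
\]

\begin{proposition}\label{prop:periodic}
Suppose that for infinitely many $n$ there is a $2$-coloring of $[n,n^C]$ with no monochromatic solution of \eqref{eq:main}. Then there is a $2$-coloring of $\Z$ with period $M_0$ and no monochromatic solution in integers.
\end{proposition}

Let $\phi=\phi_n$ be these colorings, extended arbitrarily to $\Z$. Asymptotic notation refers to $n\to\infty$, and we pass to subsequences freely.

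We begin by finding a range on which $\phi$ is homogeneous. Write the numbers of $[n,n^C]$ as $n^{(10d)^i}$ with $0\le i\le13^{2M_0+1}$, and cut the range of $i$ into $13$ equal parts. If some color appears in some class modulo $M_0$ within the range, but not within one of the parts, replace the range by that part and repeat. This can happen at most $2M_0$ times. We obtain integers $n\le n_0<\dots<n_{13}\le n^C$ with $n_{j+1}\ge n_j^{10d}$ and the following property. Call $[n_j,n_{j+1}]$ \emph{block $j$}. For a class $X$ whose modulus divides $M_0$, say that $\sigma$ \emph{occurs} in $X$ if some element of $X\cap[n_0,n_{13}]$ has color $\sigma$. Then
\begin{equation}\label{eq:blocks}
\text{if $\sigma$ occurs in $X$, then $X$ has an element of color $\sigma$ in every block.}
\end{equation}
We may assume that whether $\sigma$ occurs in $X$ does not depend on $n$.

\subsection{Residue classes containing both colors}

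\begin{lemma}\label{lem:mixed}
Let $(x_1,\dots,x_s,z_0)$ be a fixed integer solution of \eqref{eq:main}. Suppose that $\sigma$ occurs in the class modulo $W^3$ of each of its entries. Then $-\sigma$ does not occur in $z_0+a\Z$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:both}
\text{both colors occur in $x_i+W^2\Z$, for every $i$.}
\end{equation}
Replace each entry other than $x_i$ by a number of color $\sigma$ in the same class modulo $W^3$. Take one of these numbers from block $2$, namely $z$ if $a_i>0$, and some $x_l$ with $a_l>0$ otherwise. Take the others from block $0$. Solving for the $i$-th variable gives an element of $x_i+W^2\Z$ lying between $\Omega(n_2)$ and $O(n_3^d)$. It must have color $-\sigma$, which proves \eqref{eq:both}.

Now suppose that both colors occur in $z_0+a\Z$. Relabel so that $a_1>0$, and so that $a_2<0$ if any coefficient is negative. Let $\gamma=\gamma(p(z_0+at))$, so that $a\mid\gamma\mid d!\,ca^d$. Define
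\[
q(t)=\frac{p(z_0+at)-p(z_0)}{\gamma},\qquad w(t)=\phi(z_0+at),\qquad u_l(t)=\phi\Big(x_l+\frac{\gamma t}{|a_l|}\Big)\quad(l=1,2).
\]
Then $q$ is primitive. For each $l\ge3$ and each color $\tau$, use \eqref{eq:both} to pick $x_l^\tau\in x_l+W^2\Z$ of color $\tau$ in block $0$. Let $e_\tau=\sum_{l\ge3}a_l(x_l-x_l^\tau)/\gamma$, an integer of size $O(n_1)$. Taking $\pm$ to be the sign of $a_2$, we see that
\begin{equation}\label{eq:reduced}
t_1\pm t_2=q(t)+e_{w(t)},\qquad u_1(t_1)=u_2(t_2)=w(t)
\end{equation}
has no solution with $t_1,t_2,t\in[n_1,2n_{12}]$, as it would give a monochromatic solution of \eqref{eq:main}.

We will use the following remark. If $q(t)+e_{w(t)}$ is congruent to some $r_0$ modulo $g$ for $2d+1$ consecutive values of $t$, then $g\mid W$. Indeed, $g$ divides $2d+1$ consecutive values of $(q+e_{+1}-r_0)(q+e_{-1}-r_0)$. So it divides the $2d$-th difference $(2d)!(ca^d/\gamma)^2$ of this polynomial.

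\medskip\noindent{\bf Case 1.} $a_2>0$.
Here $d\ge2$. Let
\[
u(x)=u_1(n_1+x),\qquad v(y)=u_2(n_1+y),\qquad f(t)=q(t)+e_{w(t)}-2n_1 .
\]
By \eqref{eq:blocks} and \eqref{eq:both} applied to block $2$, each of $u,v$ takes both values on $[1,O(n_3)]$. Using block $4$, the coloring $w$ has a switch $k'$ with $\Omega(n_4)\le k'\le O(n_5)$. For $t\in[k'/3,k'+1]$ the number $f(t)$ is $w(t)$-free by \eqref{eq:reduced}, and $f(t+1)-f(t)=(1+o(1))q'(t)$.

Lemma~\ref{lem:isolated} shows that $w$ is not constant on $[k'/2,k']$. So the switch $k$ preceding $k'$ is at least $k'/2$. Apply Lemma~\ref{lem:two} with $r=f(k)$, $r+m=f(k+1)$, $r'=f(k')$ and $r'+m'=f(k'+1)$. As $m,m'=O(k^{d-1})$, its hypotheses hold, and part (iii) applies to $f(t)$ for all $t\in[k-2d,k]$. By the remark, $u$ has period $W$ on $[1,r-1]$. Since $\gamma W/a_1$ divides $W^2$, the class $x_1+W^2\Z$ is monochromatic in block $2$. This contradicts \eqref{eq:blocks} and \eqref{eq:both}.

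\medskip\noindent{\bf Case 2.} $a_2<0$.
Choose $k_1,k_2,k_3$ such that the numbers $z_0+ak_i$ lie in blocks $3,5,7$ and have colors $+1,-1,+1$, respectively. Let
\[
u(x)=u_1(n_9+x),\qquad v(y)=u_2(n_{12}-y),\qquad f(t)=q(t)+e_{w(t)}+n_{12}-n_9 .
\]
Suppose that $n_2\le t\le k_3$ and $x+y=f(t)$ with $x,y\in\N$. Then $t_1=n_9+x$ and $t_2=n_{12}-y$ satisfy $t_1-t_2=q(t)+e_{w(t)}=o(n_9)$, so both lie in $[n_9/2,2n_{12}]$. Hence $f(t)$ is $w(t)$-free by \eqref{eq:reduced}.

Apply Lemma~\ref{lem:two} with $r=f(k_1)$, $r+m=r'=f(k_2)$ and $r'+m'=f(k_3)$. Here $m,m'$ are positive and $o(r)$. Part (iii) applies to $f(t)$ for all $t\in[n_2,n_2+2d]$, so again $u$ has period $W$ on $[1,r-1]$. Thus $x_1+W^2\Z$ is monochromatic in block $10$, a contradiction.
\end{proof}

\subsection{Rounding densities}
Khalfalah-Szemer\'edi~\cite{KS} showed that every finite coloring contains two numbers of the same color whose sum is a square. Our key lemma is a density statement of a similar kind. Its main point is that the gain $\theta$ does not depend on the polynomial. The proof is postponed to Section~\ref{sec:key}.

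\begin{lemma}\label{lem:key}
Let $q\in\Z[t]$ have degree $d$, positive leading coefficient and $q(0)=0$, and let $\gamma=\gamma(q)$. Let $I,I'$ be compact real intervals of positive length with $\min I+\min I'>0$. For infinitely many $N\in\N$ let $U=U_N$ and $V=V_N$ be sets of integers such that
\[
q(t)\notin U+V\quad\text{whenever $t\in\N$ and $N^{1/2}\le q(t)\le N^2$.}
\]
Suppose that for every residue class $X$, the density of $U$ in $X\cap NI$ tends to a limit $\mu(X)$, and the density of $V$ in $X\cap NI'$ tends to a limit $\mu'(X)$.
\begin{itemize}
\item[(i)] If $r+r'$ is congruent to a value of $q$ modulo $m$, then $\mu(r+m\Z)+\mu'(r'+m\Z)\le1$.
\item[(ii)] Suppose that $\gamma\Z$ contains residue classes $X,Y$, with moduli dividing a power of $W$, such that $\mu(X)\ge1/4$ and $\mu'(Y)\ge1/4$. Then
\[
\mu(\gamma\Z)+\mu'(\gamma\Z)\le1-\theta,\qquad\text{where }\theta=\frac1{64JW^6}.
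\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
For each $N$, record the densities of the color $+1$ in the $M_0$ classes modulo $M_0$ within $[N,2N]$. Among the numbers $(4a)^jn_3$ with $0\le j\le K^{M_0}$ there are two, say $N$ and $RN$ with $R\ge4a$, whose records differ by at most $1/K$ in each coordinate. Pass to a subsequence along which $R$ is constant and, for every residue class $X$ and color $\sigma$, the densities of $\sigma$ in $X\cap[N,2N]$ and $X\cap[RN,2RN]$ converge. Call the limits $\rho_\sigma(X)$ and $\rho'_\sigma(X)$. They differ by at most $1/K$ if the modulus of $X$ divides $M_0$.

For $1\le k\le K$, let
\[
\cM_k=\{W^{Kk}b:\ b\text{ is a positive divisor of }W^K\},
\]
which we call \emph{level $k$}. All these numbers divide $M_0$, and each of them divides every number of a higher level. Define $\psi(x)$ to be a color $\sigma$ such that
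\[
\frac1K\sum_{k=1}^K\frac1{|\cM_k|}\sum_{m\in\cM_k}\rho_\sigma(x+m\Z)\ge\frac12,
\]
choosing $+1$ if both colors qualify. Then $\psi$ has period $M_0$, and $\psi(x)$ occurs in $x+W^K\Z$.

Suppose for a contradiction that $(x_1,\dots,x_s,z_0)$ is an integer solution whose entries all have $\psi$-color $\sigma$. By Lemma~\ref{lem:mixed},
\begin{equation}\label{eq:pure}
\phi(z)=\sigma\quad\text{for all }z\in(z_0+a\Z)\cap[n_0,n_{13}].
\end{equation}
For $m\in\cM_k$, let $\delta_l(m)$ be $\rho'_\sigma(x_l+(m/a_l)\Z)$ if $a_l>0$, and $\rho_\sigma(x_l+(m/a_l)\Z)$ if $a_l<0$. Let $\bar\delta_l(k)$ be the mean of $\delta_l$ over $\cM_k$. Since $a_l\mid W$, we have $m/|a_l|\in\cM_k$ for all but a proportion at most $W/K$ of the $m\in\cM_k$. Therefore
\begin{equation}\label{eq:lower}
\frac1K\sum_{k=1}^K\bar\delta_l(k)\ge\frac12-\frac{W+1}K>\frac7{16}\qquad\text{for every }l.
\end{equation}
In particular, for each $l$ there is a number $m_l$ of level greater than $K/4$ with $\delta_l(m_l)\ge1/4$.

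Let $\kappa\le K$ be the largest integer such that $\sigma$ occurs in $x_l+W^{K\kappa}\Z$ for every $l$. The existence of the $m_l$ shows that $\kappa>K/4-1$. If $\kappa<K$, choose $i$ such that $\sigma$ does not occur in $x_i+W^{K(\kappa+1)}\Z$. If $\kappa=K$, choose $i$ arbitrarily. In either case choose $j\ne i$ such that at least one of $a_i,a_j$ is positive.

\begin{claim}\label{cl:levels}
We have $\bar\delta_i(k)+\bar\delta_j(k)\le1$ for all $k\notin\{\kappa,\kappa+1\}$, and $\bar\delta_i(k)+\bar\delta_j(k)\le1-\theta W^{-d}$ for all $k\le K/4-3$.
\end{claim}
\begin{proof}
If $k\ge\kappa+2$, then $\bar\delta_i(k)=0$ by the choice of $i$. So let $k\le\kappa-1$, and fix $m\in\cM_k$.

For each $l\ne i,j$ pick $x_l'\in x_l+W^{K\kappa}\Z$ of color $\sigma$ in block $0$, and let $e=\sum_{l\ne i,j}a_l(x_l'-x_l)$. Then $e=o(N)$ and $m\mid W^{K\kappa}\mid e$. We may assume that $e$ is eventually constant modulo each positive integer. Let $A$ be the set of numbers of color $\sigma$ in $[n_0,n_{13}]$, and put
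\[
U=\{a_i(x-x_i)+e:x\in A\},\qquad V=\{a_j(x-x_j):x\in A\}.
\]
Let $I$ be $a_i[R,2R]$ if $a_i>0$ and $a_i[1,2]$ if $a_i<0$. Define $I'$ in the same way from $a_j$. Then $\min I+\min I'\ge R-2a>0$. For any positive multiple $b$ of $a$, let
\[
q_b(t)=p(z_0+bt)-p(z_0).
\]
If $t\in\N$ and $N^{1/2}\le q_b(t)\le N^2$, then $z_0+bt\in A$ by \eqref{eq:pure}, so $q_b(t)\in U+V$ would give a monochromatic solution. Hence Lemma~\ref{lem:key} applies to $q_b$. We have
\[
\mu(m\Z)=\delta_i(m),\qquad\mu'(m\Z)=\delta_j(m),\qquad\mu(e+m_i\Z)\ge\tfrac14,\qquad\mu'(m_j\Z)\ge\tfrac14 .
\]
Part (i) of the lemma gives $\delta_i(m)+\delta_j(m)\le1$, which proves the first assertion.

Now let $k\le K/4-3$. We choose $b$ so that $\gamma=\gamma(q_b)$ satisfies
\begin{equation}\label{eq:gamma}
m\mid\gamma\mid mW^d .
\end{equation}
Let $\Gamma(b)$ be the greatest common divisor of the coefficients of $q_b$, so that $\Gamma(b)\mid\gamma(q_b)\mid d!\,\Gamma(b)$. We have $\Gamma(a)\mid ca^d\mid m$. Multiplying $b$ by a prime $\ell$ raises $\ord_\ell\Gamma(b)$ by at least $1$ and at most $d$, and leaves the other valuations unchanged. Starting from $b=a$ and doing this as long as $\ord_\ell\Gamma(b)<\ord_\ell m$ for some $\ell$, we reach $m\mid\Gamma(b)\mid mW^{d-1}$. This gives \eqref{eq:gamma}.

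Now $\gamma$ divides $W^{K(k+2)}$, and hence it divides $e$, $m_i$ and $m_j$. Part (ii) of Lemma~\ref{lem:key}, with $X=e+m_i\Z$ and $Y=m_j\Z$, gives $\mu(\gamma\Z)+\mu'(\gamma\Z)\le1-\theta$. Part (i) gives $\mu(r+\gamma\Z)+\mu'(-r+\gamma\Z)\le1$ for every $r$. Averaging over the at most $W^d$ classes $r+\gamma\Z$ inside $m\Z$ yields $\delta_i(m)+\delta_j(m)\le1-\theta W^{-d}$.
\end{proof}

At least $K/5$ levels satisfy $k\le K/4-3$. Hence \eqref{eq:lower} and Claim~\ref{cl:levels} give
\[
1-\frac{2(W+1)}K\le\frac1K\sum_{k=1}^K\big(\bar\delta_i(k)+\bar\delta_j(k)\big)\le1+\frac2K-\frac{\theta}{5W^d}.
\]
This contradicts the choice of $K$. So $\psi$ has no monochromatic solution.
\end{proof}

\subsection{Putting things together}\label{sec:together}
We return to the original form of the equation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $M_0=M_1M_2$, where $M_1$ divides a power $M$ of $2a$ and $M_2$ is coprime to $2a$. Clearly (iii) implies (ii), and (ii) implies (i). Suppose that (iii) fails, and let $\psi$ be given by Proposition~\ref{prop:periodic}. Each class modulo $M_1$ consists of an odd number $M_2$ of classes modulo $M_0$. Let $\psi_1$ give it the majority color of these classes. We show that $\psi_1$ has no monochromatic solution, so that (i) fails.

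Suppose that $(x_1,\dots,x_s,z)$ is a solution of $\psi_1$-color $\sigma$. Adding a multiple of $aM_1$ to one of $x_2,\dots,x_s,z$ and solving for $x_1$ gives another integer solution in the same classes modulo $M_1$. As $a$ is coprime to $M_2$, we may therefore assume that $x_3,\dots,x_s,z$ have $\psi$-color $\sigma$. Now replace $(x_1,x_2)$ by
\[
\big(x_1-(aa_2/a_1)M_1t,\ x_2+aM_1t\big).
\]
As $t$ runs modulo $M_2$, each coordinate runs through all the classes modulo $M_0$ within its class modulo $M_1$. So each coordinate has $\psi$-color $\sigma$ for more than half of the values of $t$. Some $t$ works for both, contradicting the choice of $\psi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Take a solution $t$ of the congruence modulo $2aM$, and put $x_2=\dots=x_s=z=t$. Then $x_1\equiv t\pmod M$, so condition (i) holds.

(b) The condition says exactly that the parity coloring has a monochromatic solution, so it is necessary. Conversely, suppose that a partition $\Z/M\Z=A\cup B$ has no monochromatic solution, and that $|A|\ge|B|$. For $z,x_3,\dots,x_s\in A$, the set $p(z)-x_3-\dots-x_s-A$ is disjoint from $A$, so it equals $B$. Hence $|A|=|B|$, and the same statement holds with $A$ and $B$ exchanged.

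If $s=2$, then $x\mapsto p(z)-x$ exchanges $A$ and $B$ for every $z$. It has no fixed point, so $p$ takes only odd values. If $s\ge3$, varying $x_3$ shows that $A$ is invariant under translation by $A-A$. So $A$ is a coset of a subgroup of index $2$, and the coloring is the parity coloring. In both cases the condition in (b) fails.
\end{proof}

\subsection{Proof of the key lemma, Lemma~\ref{lem:key}}\label{sec:key}
We prove a local form of (i). Let $P,P'$ be intervals, depending on $N$, with lengths $\Omega(N)$, endpoints $O(N)$ and $\min P+\min P'=\Omega(N)$. We claim that if $r+r'\equiv q(t_0)\pmod m$, then
\begin{equation}\label{eq:local}
\frac{|U\cap P\cap(r+m\Z)|}{|P\cap(r+m\Z)|}+\frac{|V\cap P'\cap(r'+m\Z)|}{|P'\cap(r'+m\Z)|}\le1+o(1).
\end{equation}
By averaging, it suffices to prove this for subintervals of $P$ and $P'$ of length $L=N^{1-1/(2d)}$. For these, choose a positive $t\equiv t_0\pmod m$ with $q(t)=\min P+\max P'+O(N^{1-1/d})$. The map $y\mapsto q(t)-y$ sends $P'\cap(r'+m\Z)$ onto $P\cap(r+m\Z)$, apart from $o(L)$ elements. It also sends $V$ into the complement of $U$. This proves \eqref{eq:local}, and hence (i).

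For (ii), let $\alpha=\mu(\gamma\Z)$, $\beta=\mu'(\gamma\Z)$ and $\xi=1-\alpha-\beta\ge0$.

\begin{claim}\label{cl:notfull}
We have $\alpha,\beta\le1-\tau$, where $\tau=1/(4W^3)$.
\end{claim}
\begin{proof}
Passing to a subclass, we may assume that $Y=r'+m\Z$, where $\gamma W^3\mid m$ and $m$ divides a power of $W$. Apply Lemma~\ref{lem:diff}(ii) to $q/\gamma$. It gives a class $Z\subseteq\gamma\Z$ of modulus $\gamma W^3$ each of whose elements is congruent to a value of $q$ modulo $m$. By (i), each class modulo $m$ inside $Z-r'$ has $\mu$-value at most $3/4$. As $Z-r'$ is one of $W^3$ classes making up $\gamma\Z$, we get $\alpha\le1-\tau$. The bound on $\beta$ is symmetric.
\end{proof}

\begin{claim}\label{cl:expand}
We have $\alpha\beta\le J\xi$.
\end{claim}
\begin{proof}
We may assume that $\beta>0$. Fix a small $\eps>0$, and let $N$ be large in terms of $\eps$. The implied constants below do not depend on $\eps$. Let $L=\eps N/\gamma$. By averaging, there are intervals $P\subseteq NI$ and $P'\subseteq NI'$ of length $\eps N$ such that $E=(P\cap\gamma\Z)\setminus U$ and $V_0=V\cap P'\cap\gamma\Z$ satisfy
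\[
|E|\le(1-\alpha+O(\eps))L,\qquad|V_0|\ge(\beta-O(\eps))L .
\]
Choose $k=\Theta(N^{1/d})$ with $q(k)=\min P+\max P'+o(N)$. For $t\in[k,(1+\eps^2)k]$ we have $q(t)=q(k)+O(\eps L)$, so all but $O(\eps L)$ elements of $q(t)-V_0$ lie in $E$. Comparing two such values $t,t'$, we find that $h=q(t)-q(t')$ satisfies
\[
|(V_0+h)\setminus V_0|\le|E|-|V_0|+O(\eps L)\le(\xi+O(\eps))L .
\]
The left-hand side is a subadditive function of $h$. So Lemma~\ref{lem:diff}(i), applied to $q/\gamma$, gives $\eta>0$ independent of $N$ such that
\[
|(V_0+h)\setminus V_0|\le J(\xi+O(\eps))L\qquad\text{for all }h\in\gamma\Z\cap[0,\eta N].
\]
Averaging over $h$, we find $y\in V_0$ such that $V$ has density at least $1-J\xi/\beta-O(\eps)$ in $\gamma\Z\cap[y,y+\eta N]$. Applying \eqref{eq:local} to $NI$ and $[y,y+\eta N]$ gives $\alpha\le J\xi/\beta+O(\eps)$. Now let $\eps\to0$.
\end{proof}

If $\xi\ge\tau/2$, then certainly $\xi\ge\theta$. Otherwise Claim~\ref{cl:notfull} gives $\alpha=1-\beta-\xi>\tau/2$, and likewise $\beta>\tau/2$. Claim~\ref{cl:expand} then gives $\xi\ge\tau^2/(4J)=\theta$. This proves Lemma~\ref{lem:key}.\qed

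\section{Proof of Theorem~\ref{thm:interval}}

For the lower bound we use the usual two-interval coloring. Let $S=a_1+\dots+a_s$ and $n_1=\lceil p(n)/S\rceil$. Color $[n,n_1)$ with $+1$ and $[n_1,p(n_1)/S)$ with $-1$. Within each color, the left-hand side of \eqref{eq:main} is smaller than the right-hand side, and $p(n_1)/S=\Theta(n^{d^2})$.

For the upper bound, setting $x_2=\dots=x_s$ reduces the problem to $s=2$, with $a=a_1a_2$. Fix $t_0\ge0$ with $p(t_0)\equiv(a_1+a_2)t_0\pmod{d!\,ca^d}$. Let $\gamma=\gamma(p(t_0+at))$, so that $a\mid\gamma\mid d!\,ca^d$. Then
\[
q(t)=\frac{p(t_0+at)-(a_1+a_2)t_0}\gamma
\]
is integer-valued and primitive. Take constants $C_1,C_2$, where $C_1$ is large in terms of the equation and $C_2$ is large in terms of $C_1$, and let $n$ be large. Suppose that a $2$-coloring $\phi$ of $\N$ has no monochromatic solution in $[n,C_2n^{d^2}]$. Define
\[
u(x)=\phi\Big(t_0+\frac{\gamma(x+n)}{a_1}\Big),\qquad v(y)=\phi\Big(t_0+\frac{\gamma(y+n)}{a_2}\Big),\qquad w(t)=\phi(t_0+at).
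\]
Then $f(t)=q(t)-2n$ is $w(t)$-free for $n\le t\le C_1n^d$. The three colorings agree on a common progression:
\begin{equation}\label{eq:common}
u(a_1j-n)=v(a_2j-n)=w(\gamma j/a)\qquad\text{for all }j>n.
\end{equation}

Let $z=t_0+10a\gamma n$ and $x=(p(z)-a_2z)/a_1$. As $p(z)-a_2z\equiv a_1t_0\pmod{a^2}$, we have $x\in t_0+a\Z$. Also $z<x=O(n^d)$. The solution $(x,z,z)$ is not monochromatic, so $w$ has a switch $k'$ with $10\gamma n\le k'<C_1n^d$.

\medskip\noindent{\bf Case 1.} $w$ is constant on $[k'/2,k']$.
Choose $j$ with $\gamma j/a\in[k'/2,k']$. By \eqref{eq:common}, both $u$ and $v$ take the value $w(k')$ on $[1,O(k')]$. This contradicts Lemma~\ref{lem:isolated}.

\medskip\noindent{\bf Case 2.} The switch $k$ preceding $k'$ is at least $k'/2$.
Apply Lemma~\ref{lem:two} with $r=f(k)$, $r+m=f(k+1)$, $r'=f(k')$ and $r'+m'=f(k'+1)$. By part (iii), $q$ is constant modulo $g$ on $[k-d,k]$, so $g=1$. By part (ii), $u(x)=-v(y)$ for all $x,y\in[1,r-1]$. This contradicts \eqref{eq:common} with $j=n+1$, and proves Theorem~\ref{thm:interval}.\qed

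\section{Proof of Theorem~\ref{thm:threshold}}

Write $\lambda=F'/F$. All arguments of $F$ below are large. The definition of a growth function implies that $F$ grows faster than any power, that $F'$ is increasing, and that $F(z+t)\sim F(z)$ and $F'(z+t)\sim F'(z)$ for bounded $t$. Integrating $\lambda$ and using the monotonicity of $z\lambda(z)$ and of $\lambda(z)$ gives
\begin{equation}\label{eq:lambda}
\frac{\log F(z)}{2\log z}\le z\lambda(z)\le2\log F(z).
\end{equation}

\subsection{Below the threshold}
If $f(z)$ is odd for all large $z$, then the parity coloring has finitely many monochromatic solutions. So suppose that $f$ takes infinitely many even values, and that a coloring $\phi$ has only finitely many monochromatic solutions. Take $u=v=\phi$. Then $f(z)$ is $\phi(z)$-free for all large $z$. In particular, $\phi$ has infinitely many switches.

\begin{claim}\label{cl:far}
Any two large consecutive switches $k<k'$ satisfy $f(k)\le9F'(k')$.
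\end{claim}
\begin{proof}
Suppose not. The numbers $m=f(k+1)-f(k)$ and $m'=f(k'+1)-f(k')$ are at most $3F'(k')$, so Lemma~\ref{lem:two} applies with $r=f(k)$ and $r'=f(k')$. The resulting $g$ is bounded independently of $k$. Indeed, for large $g$ the interval $(g,2g)$ contains two free values of $f$, contrary to part (iii). Hence $(g,r]$ contains an even free value $2x$ of $f$ when $k$ is large. By parts (iii) and (ii), $\phi(x)=-\phi(x)$, which is absurd.
\end{proof}

We will find two switches that violate this claim. Fix $x_0$ of color $+1$, and let $k$ be a large switch of color $+1$. Put $n=f(k)$ and $h=F'(k)$. By Claim~\ref{cl:far}, the preceding switch $k^-$ has $f(k^-)\le9h$, and the next switch $k^+$ has $f(k^+)\ge n/(9\lambda(k^+))>2n$. Therefore
\[
\phi(t)=+1\ \text{ if }9h<f(t)\le n,\qquad\phi(t)=-1\ \text{ if }n<f(t)\le2n .
\]
Write $f(k+22)=n+D$, so that $20h\le D\le24h$ and $\phi(k+22)=-1$. Let $z$ be the largest integer with $f(z)\le D$. Then $z$, $z+3$ and $k$ all have color $+1$. So $f(z)-x_0$, $f(z+3)-x_0$ and $n-x_0$ have color $-1$. As $n+D$ is $(-1)$-free, the numbers
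\[
y_1=n+D-f(z+3)+x_0\qquad\text{and}\qquad y_2=n+D-f(z)+x_0
\]
have color $+1$. Since $f(z+3)-D>F(z+3)-F(z+2)>2x_0$, we have $y_1<n-x_0<y_2$. Hence there are consecutive switches $k_1,k_2$ with $y_1\le k_1<n-x_0\le k_2<y_2$, and
\[
k_2-k_1\le f(z+3)-f(z)=O(F'(z))=O(\lambda(z)\lambda(k)n).
\]

The hypothesis on $F$ gives $\log F(x)\le F^{-1}(x)^2=x^{o(1)}$, so $\lambda(x)\le x^{-1+o(1)}$ by \eqref{eq:lambda}. Also $F(z)\ge h\ge F(k)/k$, and this forces $z\ge k^{1-o(1)}$ because $t\lambda(t)\to\infty$. Thus $k_2-k_1\le nk^{-2+o(1)}$, and in particular $k_1\sim n$. As $k_1<F(k+1)$, we have $\log F(k_1)\le(k+1)^{2-\eps}$. Using \eqref{eq:lambda} again,
\[
\log F(k_2)-\log F(k_1)\le(k_2-k_1)\lambda(k_1)\le k^{-2+o(1)}\log F(k_1)=o(1).
\]
So $F'(k_2)=\lambda(k_2)F(k_2)=o(f(k_1))$, contradicting Claim~\ref{cl:far}. This proves part (a).

\subsection{Above the threshold}
To a large integer $k$ we attach the parameters
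\[
L=\lceil20/\lambda(k)\rceil,\qquad h=\lceil F(k+1)/L^2\rceil,\qquad g=Lh,\qquad n=Lg .
\]
They satisfy $L\le k$, $F(k+1)\le n<F(k+1)+g$, $n\le2F(k)$ and $g\le F'(k)/10$. The building block of our coloring is the set
\[
T=\bigcup_{j\ge1}[jg,\,j(g+h)].
\]
It is closed under addition and contains every integer that is at least $n$.

\begin{lemma}\label{lem:stripes}
The interval $[F(z),F(z+1))$ contains two consecutive integers, neither of which is a sum of two elements of $A$, in each of the following cases:
\begin{itemize}
\item[(i)] $z>k$ and $A=\N\setminus T$;
\item[(ii)] $z\le k$, $F(z+1)>g$ and $A=T\cup[1,h/2]$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The interval has length at least $10g$ and lies above $n-g$. So it contains $lg-1$ and $lg$ for some $l>L$. The set $A$ is the union of the intervals $[j(g+h)+1,(j+1)g-1]$ with $0\le j<L$. Hence every element of $A+A$ lies in $[i(g+h)+2,(i+2)g-2]$ for some $i$. If $lg-1$ or $lg$ lay in this interval, the upper endpoint would give $i\ge l-1\ge L$. But then the lower endpoint is at least $(i+1)g+2>lg$.

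(ii) Here $F(z)>g/2>h$, and every element of $A+A$ exceeding $h$ lies in
\[
T'=\bigcup_{j\ge1}[jg,\,j(g+h)+h/2].
\]
Let $t$ be the integer part of the midpoint of $[F(z),F(z+1))$. If neither $t-1$ nor $t$ is in $T'$, we are done. Otherwise one of them is in the $j$-th interval of $T'$, where $jg\le t<n$. Then $j<L$ and $t-(jg-2)\le2jh\le2t/L$. On the other hand,
\[
F(z+1)-F(z)\ge\lambda(k)F(z)\ge10t/L .
\]
So $jg-2$ and $jg-1$ lie in $[F(z),F(z+1))$. They are not in $T'$, because $(j-1)(g+h)+h/2\le jg-h$.
\end{proof}

We now construct the coloring $\phi$. Choose a large $k_1$, put $n_0=k_1$, and color $[1,n_0]$ with $+1$. In step $i\ge1$, the interval $[1,n_{i-1}]$ has already been colored. For $i\ge2$ let $k_i$ be its $i$-th switch. Let $L_i,h_i,g_i,n_i,T_i$ be attached to $k_i$, and put $\sigma_i=(-1)^{i-1}=\phi(k_i)$. We will check that
\begin{equation}\label{eq:room}
n_{i-1}\le h_i/2 .
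\end{equation}
Given this, color $(n_{i-1},n_i]$ with $\sigma_i$ on $T_i$ and with $-\sigma_i$ elsewhere.

This makes $k_1$ the first switch. For $i\ge2$ the number $n_{i-1}$ is not a switch. So, apart from $k_1$, the switches created in step $i$ are $jg_i-1$ for $1\le j\le L_i$ and $j(g_i+h_i)$ for $1\le j<L_i$. In particular $k_{i+1}$ is available at the next step. Each of these switches exceeds the preceding switch by at least $h_i-1$.

For $i=1$, inequality \eqref{eq:room} holds because $h_1\ge F(k_1)/k_1^2$. For $i\ge2$, the switch $k_i$ was created in an earlier step, whose parameters we denote by $k,L,h,n$. Then $k_i\le n$ and $\log F(n)\ge k^{2+\eps}$. By \eqref{eq:lambda} we have $L\le50k\log k/\log n$, and
\[
\log\frac{F(k_i)}{F(k_{i-1})}\ge(h-1)\lambda(n)\ge\frac{n\lambda(n)}{2L^2}\ge\frac{\log F(n)}{4L^2\log n}\ge\frac{k^\eps\log n}{10^4(\log k)^2}\ge3\log k_i .
\]
Hence $h_i\ge F(k_i)/k_i^2\ge k_iF(k_{i-1})\ge2n_{i-1}$, which is \eqref{eq:room}.

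It remains to choose $f$. Define it arbitrarily, with the prescribed parities, on $[1,k_1]$. Now let $k_{i-1}<z\le k_i$ with $i\ge2$, so that $\phi(z)=\sigma_i$ and $F(z+1)\le n_i$.

\medskip\noindent{\bf Case 1.} $F(z+1)\le g_i$.
Every number of color $\sigma_i$ below $g_i$ lies in $\N\setminus T_{i-1}$. We apply Lemma~\ref{lem:stripes}(i) with $k=k_{i-1}$.

\medskip\noindent{\bf Case 2.} $F(z+1)>g_i$.
By \eqref{eq:room}, every number of color $\sigma_i$ below $n_i$ lies in $T_i\cup[1,h_i/2]$. We apply Lemma~\ref{lem:stripes}(ii) with $k=k_i$.

\medskip
In both cases we obtain $f(z)\in[F(z),F(z+1))$ of the prescribed parity which is not a sum of two numbers of color $\phi(z)$. So every monochromatic solution of $x+y=f(z)$ has $z\le k_1$. This proves part (b), and completes the proof of Theorem~\ref{thm:threshold}.\qed

\end{document}
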